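\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Brownian Motion with Random Jumps: A Short Proof]
{A Short Proof of the Principal Eigenvalue Asymptotics for Brownian Motion with Spatially Dependent Random Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D\subset R^d$ be a bounded domain. A Brownian particle is killed on $\partial D$, and until then it is relocated at rate $\gamma V(x)$ to a point drawn from a probability measure $\mu$. Let $\lambda_0(\gamma,\mu)$ be the principal eigenvalue of this process. Arcusin and Pinsky evaluated $\lim_{\gamma\to\infty}\gamma^{\frac{k-1}2}\lambda_0(\gamma,\mu)$ when $\mu$ has a density near $\partial D$ that vanishes there to order $k\ge0$. We give a short proof of their theorem. It uses the Markov property at the first jump, the Laplace transform of a one-dimensional hitting time, and dominated convergence. All values of $k$ are treated at once, and no derivative of $V$ is needed.
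\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $D\subset R^d$, $d\ge1$, be a bounded domain with $C^{2,\alpha}$-boundary, let $V\in C^\alpha(\bar D)$ be strictly positive on $\bar D$, and let $\mu$ be a probability measure on $D$. For $\gamma>0$, let $X(t)$ be the process that moves as a Brownian motion, jumps at rate $\gamma V(X(t))$ to an independent point with law $\mu$, and is killed at the time $\tau_D$ when it reaches $\partial D$. Its semigroup
$$
T_tf(x)=E_x^{\gamma,\mu}\big(f(X(t));\tau_D>t\big)
$$
acts on the space $C_0(\bar D)$ of continuous functions that vanish on $\partial D$. The generator extends $-L_{\gamma,\mu}$, where
$$
L_{\gamma,\mu}f=-\frac12\Delta f+\gamma V\Big(f-\int_Df\,d\mu\Big).
$$
The principal eigenvalue $\lambda_0=\lambda_0(\gamma,\mu)>0$ of $L_{\gamma,\mu}$ is the one furnished by the Krein--Rutman theorem (see \cite{P09,AP11}). Thus there is a function $\phi\in C_0(\bar D)$, positive in $D$, such that
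\begin{equation}\label{eigen}
T_t\phi=e^{-\lambda_0t}\phi,\qquad t\ge0.
\end{equation}
This defining property is all that we use about $\lambda_0$.

The behavior of $\lambda_0$ as $\gamma\to\infty$ was first studied by Pinsky \cite{P09}, for constant $V$ and for densities that vanish on $\partial D$ to order at most two. Arcusin and Pinsky \cite{AP11} treated variable $V$ and every order of vanishing. Their proof has four stages. They characterize $\lambda_0$ as the smallest positive root of an equation built from two boundary value problems, both of which depend on the unknown. They prove by contradiction that $\lambda_0=o(\gamma)$. They find the asymptotic normal derivative of one of the two solutions, using a localization argument from \cite{P09}. Finally they integrate by parts repeatedly, separately for odd and even orders, with an auxiliary Dirichlet problem in the even case. Pinsky \cite{P12} extended this method to general diffusions.

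Here we prove the theorem of \cite{AP11} without any of these stages. Let $n$ be the inward unit normal on $\partial D$, let $\sigma$ be surface measure (counting measure if $d=1$), and put $D^\epsilon=\{x\in D:\operatorname{dist}(x,\partial D)<\epsilon\}$. For $y\in\partial D$ write $\partial_n^kf(y)=\frac{d^k}{dr^k}f(y+rn(y))|_{r=0}$.

\begin{theorem}\label{th}
Let $k\ge0$ be an integer. Suppose that on some $D^\epsilon$ the measure $\mu$ has a density $\mu(x)$ of class $C^k(\overline{D^\epsilon})$, and that all partial derivatives of this density of orders $0,\dots,k-1$ vanish on $\partial D$. (For $k=0$ no vanishing is assumed.) Then
\begin{equation}\label{main}
\lim_{\gamma\to\infty}\gamma^{\frac{k-1}2}\lambda_0(\gamma,\mu)
=\frac{\int_{\partial D}V^{-\frac{k+1}2}\,\partial_n^k\mu\,d\sigma}{2^{\frac{k+1}2}\int_D\frac1V\,d\mu}.
\end{equation}
Moreover, on $\partial D$,
\begin{equation}\label{parity}
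\partial_n^k\mu=
\begin{cases}
\Delta^{\frac k2}\mu,& k\text{ even};\\
\nabla(\Delta^{\frac{k-1}2}\mu)\cdot n,& k\text{ odd}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The case $k=0$ gives part (i) of \cite[Theorem 1]{AP11}, and the cases $k\ge1$ give part (ii). The hypotheses here are weaker, since that theorem asks for a $C^{k+1}$ density and for at least $\max(2,k+1)$ derivatives of $V$. The normalization $\int_DV\,dx=1$ made there plays no role.
\end{remark}

The theorem rests on part (i) of the next result, which holds for an arbitrary $\mu$. Part (ii), known from \cite{P09,AP11}, is a by-product. Let $p=p(\gamma,\mu)$ be the probability that the process, started with law $\mu$, is killed before its first jump.

\begin{proposition}\label{prop}
{\it i.} For every probability measure $\mu$ on $D$,
\begin{equation}\label{ratio}
\lim_{\gamma\to\infty}\frac{\gamma\,p(\gamma,\mu)}{\lambda_0(\gamma,\mu)}=\int_D\frac1V\,d\mu.
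\end{equation}

\noindent{\it ii.} If the support of $\mu$ is a compact subset of $D$, then for some $c_1,c_2>0$ and all large $\gamma$ one has $e^{-c_2\sqrt\gamma}\le\lambda_0(\gamma,\mu)\le e^{-c_1\sqrt\gamma}$.
\end{proposition}

Call the stretch of path up to a jump or to the killing time a \emph{round}. Then \eqref{ratio} says that $\lambda_0$ is asymptotic to the probability of being killed in one round, divided by the mean length of a round. This is a classical principle for rare events in regenerative processes; see Keilson \cite{K66}. For the present model, splitting at the first jump appears in \cite{B12,P12}, and an implicit ratio formula for $\lambda_0$ appears in \cite{AP11}. The function $u_h$ below, and an exponential upper bound for it, appear in \cite{P12}. Comparing $D$ with a half-space and integrating along normals is a standard way to study heat content \cite{BL94,BGS08}. We borrow these ideas, but none of the estimates.

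The simplification has two sources. First, we bound $\lambda_0$ from both sides by quantities that do not involve $\lambda_0$. Second, we find the limiting profile of $u_h$ near the boundary, in place of its normal derivative, so that the order $k$ enters only through the integral $\int_0^\infty t^ke^{-bt}dt$.

Section 2 contains two lemmas and the proof of Proposition \ref{prop}. Section 3 contains the proof of Theorem \ref{th}. Section 4 comments on rates $V$ that vanish on the boundary.

\section{Preliminary Results and Proof of Proposition \ref{prop}}

Put
$$
h=\gamma^{-\frac12},\qquad \theta=\frac{\lambda_0}\gamma,\qquad v=\min_{\bar D}V,\qquad \langle f\rangle=\int_Df\,d\mu,
$$
and let $\rho$ be the signed distance to $\partial D$, positive in $D$. Let $W$ be a standard Brownian motion in $R^d$ started at $0$. Given $x\in D$, define
$$
Y(s)=x+hW(s),\qquad \tau=\inf\{s:Y(s)\notin D\},\qquad A(s)=\int_0^sV(Y(r))\,dr\quad(s\le\tau).
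$$
We use the same $W$ for all $x$ and $h$, so that limits can be taken path by path. During its first round, the slowed process $X(s/\gamma)$ started at $x$ moves like $Y$. Given $Y$, it has not jumped by time $s\le\tau$ with probability $e^{-A(s)}$. Therefore
$$
u_h(x)=Ee^{-A(\tau)}\qquad\text{and}\qquad R_hf(x)=E\int_0^\tau e^{-A(s)}f(Y(s))\,ds
$$
are, respectively, the probability that the first round ends in killing and the expected integral of $f$ along that round. In particular $p=\langle u_h\rangle$. The operator $R_h$ preserves inequalities, and $R_h1\le1/v$.

\begin{lemma}\label{sandwich}
For every $\gamma>0$,
\begin{equation}\label{twosided}
\langle R_h(1-u_h)\rangle\le\frac p\theta\le\langle R_h1\rangle+\frac pv.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\phi$ by $\max\phi=1$, and put $m=\langle\phi\rangle>0$. By \eqref{eigen}, the expected integral of $\phi$ along the whole life of the slowed process is $\int_0^\infty T_{s/\gamma}\phi\,ds=\phi/\theta$. The first round contributes $R_h\phi$. With probability $1-u_h$ this round ends in a jump, after which the process restarts with law $\mu$ and contributes a further $m/\theta$ on average. Multiplying by $\theta$, we get
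\begin{equation}\label{renewal}
\phi=m(1-u_h)+\theta R_h\phi.
\end{equation}
Integration against $\mu$ gives $mp=\theta\langle R_h\phi\rangle$. Since $m(1-u_h)\le\phi\le1$, it follows that
$$
\theta m\langle R_h(1-u_h)\rangle\le mp\le\theta\langle R_h1\rangle.
$$
The left inequality is the first half of \eqref{twosided}. At a maximum point of $\phi$, \eqref{renewal} gives $1\le m+\theta/v$. Hence $p\le mp+\theta p/v\le\theta(\langle R_h1\rangle+p/v)$, which is the second half.
\end{proof}

We need two textbook facts about the first time $S_a$ at which a standard one-dimensional Brownian motion reaches $-a<0$ (see \cite[Chapter 2]{KS}). Almost surely, $S_a$ is finite and the path goes below $-a$ in every interval $(S_a,S_a+\delta)$. Also,
\begin{equation}\label{laplace}
Ee^{-bS_a}=e^{-a\sqrt{2b}},\qquad b>0.
\end{equation}

\begin{lemma}\label{decay}
There are constants $c,C>0$ such that
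$$
e^{-C/h}\le u_h(x)\le2d\,e^{-c\rho(x)/h},\qquad x\in D,\ h>0.
$$
\end{lemma}

\begin{proof}
By time $\tau$, one of the $2d$ Brownian motions $\pm W_i$ has reached $-\rho(x)/(h\sqrt d)$. Since $A(\tau)\ge v\tau$, summing \eqref{laplace} over these motions gives the upper bound with $c=\sqrt{2v/d}$. Also, $\tau$ is at most the time at which $W_1$ reaches $-\operatorname{diam}(D)/h$. Since $A(\tau)\le\tau\max V$, \eqref{laplace} gives the lower bound with $C=\operatorname{diam}(D)\sqrt{2\max V}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $x\in D$, a time $s$ and a path of $W$, and let $h\to0$. Then $Y\to x$ uniformly on $[0,s]$. So eventually $\tau>s$, while $A(s)\to sV(x)$ and, by Lemma \ref{decay}, $u_h(Y(s))\to0$. The integrands that define $R_h1(x)$ and $R_h(1-u_h)(x)$ therefore both tend to $e^{-sV(x)}$, and both are dominated by $e^{-vs}$. Integrating over $s$, the path and $x$, we find that $\langle R_h1\rangle$ and $\langle R_h(1-u_h)\rangle$ both tend to $\langle1/V\rangle$. Lemma \ref{decay} and bounded convergence also give $p\to0$. Thus both ends of \eqref{twosided} tend to $\langle1/V\rangle$, which is (i).

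If $\rho\ge\delta>0$ on the support of $\mu$, then $e^{-C\sqrt\gamma}\le p\le2d\,e^{-c\delta\sqrt\gamma}$ by Lemma \ref{decay}. So (ii) follows from (i).
\end{proof}

\section{Proof of Theorem \ref{th}}

In view of \eqref{ratio}, we must evaluate $p=\langle u_h\rangle$. By Lemma \ref{decay}, only points within a distance of order $h$ from $\partial D$ matter, and on that scale $D$ looks like a half-space.

\begin{lemma}\label{profile}
For $y\in\partial D$ and $t>0$,
$$
\lim_{h\to0}u_h(y+htn(y))=e^{-t\sqrt{2V(y)}}.
$$
\end{lemma}

\begin{proof}
Write $n=n(y)$. For this starting point, $Y(s)=y+h(tn+W(s))$, and $\tau$ is the first zero of $\rho(Y(s))$. Since $\rho(y)=0$ and $\nabla\rho(y)=n$, for every path of $W$ we have
$$
h^{-1}\rho(Y(s))\to t+n\cdot W(s),\quad\text{uniformly on bounded time intervals}.
$$
Let $S$ be the first zero of the limit; it has the law of $S_t$. Almost surely, for every small $\delta>0$, the limit has a positive minimum on $[0,S-\delta]$ and takes a negative value in $(S,S+\delta)$. Hence $\tau\to S$. Since $Y\to y$ uniformly on bounded time intervals, $A(\tau)\to SV(y)$. The lemma follows from bounded convergence and \eqref{laplace}.
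\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
Decrease $\epsilon$ so that $(y,r)\mapsto y+rn(y)$ is a $C^1$-diffeomorphism from $\partial D\times(0,\epsilon)$ onto $D^\epsilon$, with $\rho(y+rn(y))=r$. This is possible because $\partial D$ is $C^2$ \cite[Section 14.6]{GT}. In these coordinates $dx=J(y,r)\,dr\,d\sigma(y)$, where $J$ is bounded and tends to $1$ as $r\to0$. By Taylor's theorem along each normal, $r^{-k}\mu(y+rn(y))$ is bounded, and
\begin{equation}\label{taylor}
\lim_{r\to0}r^{-k}\mu(y+rn(y))=\frac{\partial_n^k\mu(y)}{k!}.
\end{equation}
By Lemma \ref{decay}, the set $D\setminus D^\epsilon$ contributes at most $2d\,e^{-c\epsilon/h}=o(h^{k+1})$ to $p$. In $D^\epsilon$ we substitute $r=ht$, and obtain
$$
\frac p{h^{k+1}}=\int_{\partial D}\int_0^{\epsilon/h}u_h(y+htn)\,\frac{\mu(y+htn)}{(ht)^k}\,J(y,ht)\,t^k\,dt\,d\sigma(y)+o(1).
$$
By Lemma \ref{decay} again, the integrand is at most a constant times $t^ke^{-ct}$. Dominated convergence, with Lemma \ref{profile} and \eqref{taylor}, gives
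$$
\lim_{h\to0}\frac p{h^{k+1}}
=\int_{\partial D}\frac{\partial_n^k\mu}{k!}\int_0^\infty t^ke^{-t\sqrt{2V}}\,dt\,d\sigma
=\int_{\partial D}\frac{\partial_n^k\mu}{(2V)^{\frac{k+1}2}}\,d\sigma.
$$
Since $\gamma^{\frac{k-1}2}\lambda_0=\dfrac p{h^{k+1}}\cdot\dfrac{\lambda_0}{\gamma p}$, this and \eqref{ratio} prove \eqref{main}.

It remains to check \eqref{parity}, which is trivial for $k=0$. For $k\ge1$, fix $y\in\partial D$ and take orthonormal coordinates whose last axis points along $n(y)$. Each derivative of $\mu$ of order $k-1$ vanishes on $\partial D$, so its tangential derivatives vanish at $y$. Hence the only derivative of order $k$ that can be nonzero at $y$ is $\partial_{x_d}^k\mu(y)=\partial_n^k\mu(y)$. Expanding the power of $\Delta$ in these coordinates gives \eqref{parity}.
\end{proof}

\begin{remark}
The proof of \eqref{main} uses the smoothness of the density only to get a bounded limit in \eqref{taylor}. So $k$ may be any real number greater than $-1$: if $r^{-k}\mu(y+rn(y))$ is bounded and tends to $g(y)$ as $r\to0$, then \eqref{main} holds with $\Gamma(k+1)g$ in place of $\partial_n^k\mu$.
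\end{remark}

\section{The Degenerate Case}

Arcusin and Pinsky asked how $\lambda_0$ behaves when $V$ is positive in $D$ and zero on $\partial D$. Ben-Ari \cite{B12} found its order when $D=(0,1)$ and $\mu$ is Lebesgue measure. If $V$ is comparable to $\rho^a$, then $\lambda_0$ is comparable to $\gamma^{(1+\min(a,1))/(2+a)}$, with an extra factor $1/\log\gamma$ when $a=1$. The argument above does not cover this case. It needs $v>0$, both for the error term in \eqref{twosided} and for the dominating functions. We leave open whether a variant of it gives the leading constant in Ben-Ari's theorem, or an analog in higher dimensions.

\end{document}
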